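\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sub}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Entropic measurement-induced nonlocality for one and many copies of an arbitrary state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the entropic measurement-induced nonlocality (MIN) of arbitrary finite-dimensional bipartite states. For one copy, it is given to within one bit by a relative entropy that involves no optimization. For $n$ copies, the MIN per copy tends to the smaller of the mutual information and the entropy of the measured party. We determine the total $n$-copy MIN up to a vanishing error when the conditional entropy is nonzero, and up to a bounded error otherwise. As an application, we show that independent Markovian reservoirs can raise the many-copy MIN of two atoms to its largest possible value.
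\end{abstract}

\maketitle

\section{Introduction}

A local measurement can change a composite quantum state while leaving both of its marginals intact. Luo and Fu \cite{LuoFu} quantified this effect by the largest Hilbert-Schmidt disturbance that such a measurement produces, and called it measurement-induced nonlocality (MIN). It differs from Bell nonlocality, entanglement and discord, and it can be nonzero for classically correlated states.

An entropic version was introduced by Hu and Fan \cite{HuFan} and by Xi, Wang and Li \cite{Xi}. Hu and Fan bounded it below by the negative conditional entropy, and above by the quantum mutual information (QMI) and the local entropy. They also followed its evolution in structured reservoirs. Its value is known for pure states, Bell-diagonal states and nondegenerate marginals \cite{Xi}, and in the last case it coincides with the diagonal discord \cite{Liu}. Other distances, such as the trace norm \cite{HuFan2}, have also been used. For degenerate marginals, however, the entropic MIN is a maximum over bases, and the known bounds can be arbitrarily far apart. This case is unavoidable for many copies, since tensor powers of a marginal are highly degenerate.

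More is known when arbitrary rank-one generalized measurements are allowed. The resulting one-way unlocalizable discord is at least half of the QMI \cite{BGK,XiFanLi}. Its leading many-copy term follows from the asymptotic entanglement of assistance, found by Smolin, Verstraete and Winter \cite{SVW} and also derived with random measurements in \cite{HOW}. These works do not impose that the measurement be projective and locally invariant, and they do not give the corrections to the leading term.

In this paper we replace the bounds of \cite{HuFan} by a closed formula accurate to one bit in every dimension. We then prove that the upper bound of \cite{HuFan} is exactly the MIN per copy of many copies, and we compute the corrections. Away from zero conditional entropy they consist of a logarithm and an explicit constant. At zero conditional entropy a square-root term appears.

Section II contains these results and their proofs. Section III applies them to two atoms in Lorentzian reservoirs, and Section IV summarizes the work.

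\section{Evaluation of the entropic MIN}

\sub{A. A single copy}

All systems are finite dimensional, logarithms are natural, and identity factors are omitted. Party $a$ is restricted to the support of $\rho^a$. The entropic MIN of a state $\rho$ of $ab$ is
\begin{equation}
N^v(\rho)=\max_{\Pi^a}S[\Pi^a(\rho)]-S(\rho),
\end{equation}
where $\Pi^a$ runs over the rank-one von Neumann measurements that preserve $\rho^a$. With $S(a|b)=S(\rho)-S(\rho^b)$ and $I(\rho)=S(\rho^a)-S(a|b)$, the bounds of \cite{HuFan} read
\begin{equation}
-S(a|b)\le N^v(\rho)\le\min\{I(\rho),S(\rho^a)\}.\label{old}
\end{equation}

Write $\rho^a=\sum_{x=1}^m\lambda_xP_x$ with distinct eigenvalues $\lambda_x$, and put $d_x=\tr P_x$ and $p_x=d_x\lambda_x$. Let $|\psi\rangle$ purify $\rho$ with a third party $c$. The vector $|\psi_x\rangle=P_x|\psi\rangle/\sqrt{p_x}$ has reduced states $\rho_x$ on $ab$, $\rho_x^b$ on $b$ and $\rho_x^c$ on $c$.

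An allowed measurement is a choice of an orthonormal basis $\{|k\rangle\}$ in the range of each $P_x$. The outcome $k$ leaves $bc$ in the pure state $|\phi_k\rangle=\sqrt{d_x}\langle k|\psi_x\rangle$. Therefore
\begin{align}
N^v(\rho)&=S(\rho^a)-S(\rho)+\sum_xp_xE_x,\label{block}\\
E_x&=\max_{\{|k\rangle\}}\frac1{d_x}\sum_kS(\phi_k^b).\nonumber
\end{align}
Note that $E_x$ is symmetric in $b$ and $c$. If the bases are Haar random, the mean post-measurement state is
\begin{equation}
\bar\rho=\sum_xp_x\,\frac{\rho_x+P_x\otimes\rho_x^b}{d_x+1}.\label{bar}
\end{equation}
This follows because the mean of $|k\rangle\langle k|^{\otimes2}$ is the normalized projector on the symmetric subspace.

Let $D$ denote the relative entropy. Our first result is that \emph{every bipartite state satisfies}
\begin{equation}
0\le N^v(\rho)-D(\rho\|\bar\rho)\le\sum_xp_x\ln\frac{2d_x}{d_x+1}<\ln2.\label{R1}
\end{equation}

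To prove it, write $\langle\cdot\rangle_x$ for expectation in $|\psi_x\rangle$. For states $\sigma^b$ and $\sigma^c$, define
\begin{align}
G_x&=-\langle\ln(\rho_x+\rho_x^b)\rangle_x,\nonumber\\
F_x(\sigma^b,\sigma^c)&=-\langle\ln(\sigma^b+\sigma^c)\rangle_x .
\end{align}
We will show that
\begin{gather}
G_x+\ln(1+1/d_x)\le E_x\le G_x+\ln2,\label{EG}\\
E_x\le F_x(\sigma^b,\sigma^c)+\ln2.\label{EF}
\end{gather}
Since $\bar\rho$ is block diagonal in $x$,
\[
D(\rho\|\bar\rho)=S(\rho^a)-S(\rho)+\sum_xp_x[G_x+\ln(1+1/d_x)],
\]
so Eqs.~(\ref{block}) and (\ref{EG}) imply Eq.~(\ref{R1}). We use the operator monotonicity and concavity of the logarithm, and Jensen's inequality $U^\dag(\ln B)U\le\ln(U^\dag BU)$ for isometries $U$ \cite{Bhatia}. Singular operators are handled by adding a multiple of the identity and letting it tend to zero.

For any basis,
\[
\ln d_x+\frac1{d_x}\sum_kS(\phi_k^b)=-\tr\rho_x\ln\Pi^a(\rho_x).
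\]
By concavity, the Haar average of the right side is at least $G_x+\ln(d_x+1)$. This is the lower bound in Eq.~(\ref{EG}). Averaging inside the logarithm in this way is familiar from relative-entropy covering and decoupling bounds \cite{Cheng,Berta}.

For the upper bounds, fix a basis and Schmidt decompose each $|\phi_k\rangle$. This gives
\[
|\psi_x\rangle=\sum_{k,i}\sqrt{g_{ki}}\,|k\rangle|b_{ki}\rangle|c_{ki}\rangle,\qquad\sum_ig_{ki}=1/d_x .
\]
Define the isometry $U|ki\rangle=|k\rangle|b_{ki}\rangle|c_{ki}\rangle$, whose range contains $|\psi_x\rangle$. The matrix $U^\dag(\sigma^b+\sigma^c)U$ is diagonal, with entries
\[
\sigma_{ki}=\langle b_{ki}|\sigma^b|b_{ki}\rangle+\langle c_{ki}|\sigma^c|c_{ki}\rangle,\qquad\sum_i\sigma_{ki}\le2 .
\]
Jensen's operator inequality, followed by the scalar one for each $k$, yields
\begin{equation}
-F_x(\sigma^b,\sigma^c)\le\sum_{k,i}g_{ki}\ln\sigma_{ki}\le\ln2-\frac1{d_x}\sum_kS(\phi_k^b).\label{jen}
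\end{equation}
This proves Eq.~(\ref{EF}).

Next, $U^\dag\rho_xU$ has entries $\sqrt{g_{ki}g_{lj}}\,|\langle c_{ki}|c_{lj}\rangle|^2$. The matrix $U^\dag\rho_x^cU$ is diagonal, with entries $\sum_{l,j}g_{lj}|\langle c_{ki}|c_{lj}\rangle|^2$. Hence the quadratic form of $U^\dag(\rho_x^c-\rho_x)U$ on a vector $\xi$ is
\[
\frac12\sum_{k,i,l,j}|\langle c_{ki}|c_{lj}\rangle|^2\,\big|\sqrt{g_{lj}}\,\xi_{ki}-\sqrt{g_{ki}}\,\xi_{lj}\big|^2\ge0 .
\]
Thus $U^\dag(\rho_x+\rho_x^b)U\le U^\dag(\rho_x^b+\rho_x^c)U$. By Jensen's inequality and monotonicity, $-G_x$ is at most the middle member of Eq.~(\ref{jen}) with $\sigma^b=\rho_x^b$ and $\sigma^c=\rho_x^c$. This completes the proof of Eq.~(\ref{EG}).

Both ends of Eq.~(\ref{R1}) are attained for every spectrum of $\rho^a$. Pure states have $E_x=0$ and $G_x=-\ln(1+1/d_x)$. States that are mixtures of the vectors $|kk\rangle$ have $E_x=\ln d_x$, reached in a Fourier basis, and $G_x=\ln(d_x/2)$. Moreover $\bar\rho\le\mathbb I\otimes\rho^b$, so $D(\rho\|\bar\rho)$ is never below the lower bound in Eq.~(\ref{old}).

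\sub{B. Many copies}

We first describe the eigenspaces of $(\rho^a)^{\otimes n}$. The ratios $\lambda_x/\lambda_1$ generate a multiplicative group isomorphic to $\mathbb Z^r$ for some $r\ge0$. Fix an isomorphism and let $v_x\in\mathbb Z^r$ be the image of $\lambda_x/\lambda_1$. The eigenspaces are then labeled by
\[
Z=v_{x_1}+\dots+v_{x_n},
\]
where the $x_i$ are independent with distribution $p_x$. Let $V$ be the covariance matrix of $v_x$. It is positive definite, since $v_1=0$ and the $v_x$ generate $\mathbb Z^r$.

Now let $q$ be either $b$ or $c$. Call $x$ and $y$ linked if $\rho_x^q\rho_y^q\ne0$, and call the connected components of this relation classes. Different classes have orthogonal supports, so $q$ can read the class without disturbance. This is the analogue of the common information of G\'acs and K\"orner \cite{GK}.

Let $\Gamma_q\subset\mathbb Z^r$ be generated by the differences $v_x-v_y$ of linked pairs. Denote its rank by $s$, and put $\kappa_q=r-s$. Choose a basis of $\Gamma_q$ and a representative $x^*$ in each class, and let $w_x\in\mathbb Z^s$ be the coordinates of $v_x-v_{x^*}$. If all pairs are linked, then $\kappa_q=0$ and one may take $w_x=v_x$.

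Let $\mu_j$ be the positive eigenvalues of $\rho^q$, and write $A_\alpha=\sum_xp_xw_{x\alpha}\rho_x^q$ in the corresponding eigenbasis. For $0<u<1$, define an $s\times s$ matrix $\Theta_u$ by
\begin{equation}
(\Theta_u)_{\alpha\beta}=\sum_xp_xw_{x\alpha}w_{x\beta}-\sum_{j,l}\frac{(A_\alpha)_{jl}^*(A_\beta)_{jl}}{u\mu_j+(1-u)\mu_l},\label{Theta}
\end{equation}
and set
\begin{equation}
C_q=\frac12\ln\det V-\frac12\int_0^1\ln\det\Theta_u\,du .\label{Cq}
\end{equation}
Empty determinants equal one. We show below that $C_q$ is finite.

Our main result is the following expansion, valid for every fixed $\rho$ as $n\to\infty$. \emph{If $S(a|b)>0$, then}
\begin{equation}
N^v(\rho^{\otimes n})=nI(\rho)-\frac{\kappa_b}2\ln(2\pi en)-C_b+o(1).\label{R2}
\end{equation}
\emph{If $S(a|b)<0$, then}
\begin{equation}
N^v(\rho^{\otimes n})=nS(\rho^a)-\frac{\kappa_c}2\ln(2\pi en)-C_c+o(1).\label{R3}
\end{equation}
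\emph{If $S(a|b)=0$, then}
\begin{equation}
N^v(\rho^{\otimes n})=nS(\rho^a)-\sqrt{\frac{n\nu}{2\pi}}-\kappa\ln n+O(1).\label{R4}
\end{equation}
Here $\nu=\tr\rho(\ln\rho-\ln\rho^b)^2$ is the conditional information variance \cite{TH}. The coefficient is $\kappa=(\kappa_b+\kappa_c)/4$ for $\nu>0$, and $\kappa=\max\{\kappa_b,\kappa_c\}/2$ for $\nu=0$.

In particular, for all states,
\begin{equation}
N^v_\infty(\rho):=\lim_{n\to\infty}\frac{N^v(\rho^{\otimes n})}n=\min\{I(\rho),S(\rho^a)\}.\label{reg}
\end{equation}
This is the rate that \cite{SVW} gives for unrestricted measurements, so local invariance costs nothing to leading order. Unlike $N^v$, the quantity $N^v_\infty$ is continuous and vanishes only on product states. Since $N^v$ is superadditive, it is additive on all tensor powers of $\rho$ exactly when $\rho$ saturates the upper bound in Eq.~(\ref{old}). The failure of additivity can be extreme: for distinct $p_k$, the state $\sum_kp_k|kk\rangle\langle kk|$ has $N^v=0$ but $N^v_\infty=S(\rho^a)$.

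The proof occupies the next three subsections.

\sub{C. Reduction to a Holevo quantity}

We begin by comparing $G_x$ with $F_x:=F_x(\rho_x^b,\rho_x^c)$, which contains only commuting operators. Work on the support of $P_x\otimes\rho_x^b$, and put
\[
f(\zeta)=\tr\rho_x\ln(\zeta\rho_x+\rho_x^b).
\]
Then $f(0)=-S(\rho_x^b)$ and $f(1)=-G_x$. The Golden-Thompson inequality $\tr e^{B+B'}\le\tr e^Be^{B'}$ \cite{Bhatia} and the bound $1-e^{-y}\ge ye^{-y}$ give, for $t>0$,
\begin{align*}
\int_0^1\tr\rho_xe^{-t(\zeta\rho_x+\rho_x^b)}d\zeta
&=\frac1t\tr\big[e^{-t\rho_x^b}-e^{-t(\rho_x+\rho_x^b)}\big]\\
&\ge\tr e^{-t\rho_x^b}\rho_xe^{-t\rho_x}\\
&=\langle e^{-t(\rho_x^b+\rho_x^c)}\rangle_x .
\end{align*}
The last step uses $e^{-t\rho_x}|\psi_x\rangle=e^{-t\rho_x^c}|\psi_x\rangle$. Inserting this in $\ln y=\int_0^\infty(e^{-t}-e^{-ty})dt/t$, we get $\int_0^1f(\zeta)d\zeta\le-F_x$.

Operator monotonicity gives $f(\zeta)\ge f(1)+\ln\zeta$, and concavity gives $\int_0^1f\ge[f(0)+f(1)]/2$. As $E_x\ge G_x$, these two facts imply, respectively,
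\begin{gather}
E_x\ge F_x-1,\label{low1}\\
S(\rho_x^b)-E_x\le2\big\langle\ln[1+\rho_x^c(\rho_x^b)^{-1}]\big\rangle_x .\label{low2}
\end{gather}

For $0<\epsilon<1/2$, use $\ln(1+y)\le y^\epsilon/\epsilon$ and the Cauchy-Schwarz inequality in Eq.~(\ref{low2}). This gives
\[
p_x[S(\rho_x^b)-E_x]\le\frac2\epsilon\big[\tr(p_x\rho_x^c)^{1+2\epsilon}\,\tr(p_x\rho_x^b)^{1-2\epsilon}\big]^{1/2}.
\]
The left side is nonnegative by concavity of the entropy, and $p_x\rho_x^q\le\rho^q$. Let $\chi_q=S(\rho^q)-\sum_xp_xS(\rho_x^q)$. Summing over $x$ in Eq.~(\ref{block}), we obtain
\begin{align}
0&\le I(\rho)-\chi_b-N^v(\rho)\nonumber\\
&\le\frac{2m}\epsilon\big[\tr(\rho^c)^{1+2\epsilon}\,\tr(\rho^b)^{1-2\epsilon}\big]^{1/2}.\label{expo}
\end{align}

Apply this to $\rho^{\otimes n}$. The number of distinct eigenvalues is at most $(n+1)^m$, and $\chi_b$ becomes the Holevo quantity $I(Z:b^n)$. The bracket becomes the $n$th power of the single-copy bracket, whose logarithm is $-2\epsilon S(a|b)+O(\epsilon^2)$. So for $S(a|b)>0$ there is $\gamma>0$ such that
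\begin{equation}
N^v(\rho^{\otimes n})=nI(\rho)-I(Z:b^n)-O(e^{-\gamma n}).\label{redb}
\end{equation}
For $S(a|b)<0$, exchanging $b$ and $c$ in the bounds on $E_x$ gives
\begin{equation}
N^v(\rho^{\otimes n})=nS(\rho^a)-I(Z:c^n)-O(e^{-\gamma n}).\label{redc}
\end{equation}
Thus the only appreciable loss is the information that the eigenvalue label carries about $b$ or $c$. If $\rho^a$ is maximally mixed, there is no such label, and the total deficit is exponentially small.

\sub{D. Logarithmic and constant terms}

Equations (\ref{R2}) and (\ref{R3}) follow once we show that
\begin{equation}
I(Z:q^n)=\frac{\kappa_q}2\ln(2\pi en)+C_q+o(1).\label{chi}
\end{equation}
This is an expansion of the Clarke-Barron type \cite{CB}. Quantum expansions of this kind were obtained for universal compression in \cite{KS,Hayashi}, and for phase rotations of pure states in \cite{GMS}. We derive the form needed here directly.

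Put $W=\sum_iw_{x_i}$. Given the classes of the $x_i$, which $q^n$ can read, $Z$ and $W$ determine each other. Hence $H(Z|q^n)=H(W|q^n)$, and it suffices to prove
\begin{equation}
H(W|q^n)=\frac s2\ln(2\pi en)+\frac12\int_0^1\ln\det\Theta_u\,du+o(1).\label{HW}
\end{equation}
Indeed, the proof applies to any ensemble $\{p_x,\rho_x^q\}$. For a trivial system $q$ it gives $H(Z)$, with $s=r$ and $\Theta_u=V$, and subtraction gives Eq.~(\ref{chi}). The case $s=0$ is immediate, so let $s\ge1$. We write $\bar u=u(1-u)$ and
\[
\mathcal L_\omega(B)=u\,\omega B+(1-u)B\omega .
\]
The inverses of these maps generate the monotone metrics of Petz \cite{Petz}.

\emph{An entropy inequality.} Let $X\in\mathbb R^s$ be a bounded random vector with bounded density. Let $\omega(\xi)d\xi$ be the unnormalized state of a finite-dimensional system $Q$ on the event $X\in d\xi$. Put $\omega^Q=\int\omega\,d\xi$ and
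\[
h(X|Q)=-\int\tr\omega\ln\omega\,d\xi-S(\omega^Q).
\]
On operator-valued functions of $\xi$, the form $(B,B')=\int\tr B^\dag\mathcal L_\omega(B')\,d\xi$ is positive semidefinite. For each $u$, choose operators $T_1,\dots,T_s$ on $Q$, not necessarily Hermitian, and let
\[
(M_u)_{\alpha\beta}=(\xi_\alpha-T_\alpha,\ \xi_\beta-T_\beta).
\]
If $M_u$ is continuous in $u$ and $\|M_u\|=O(\bar u^{-2})$, we claim that
\begin{equation}
h(X|Q)\le\frac s2\ln(2\pi e)+\frac12\int_0^1\ln\det M_u\,du .\label{maxent}
\end{equation}

To see this, add independent Gaussian noise of covariance $t\,\mathbb I$ to $X$, obtaining $X_t$ and $\omega_t$. On the support of $\omega^Q$, the operator $\omega_t(\xi)$ lies between two Gaussian multiples of $\omega^Q$. Its derivatives are bounded by polynomial multiples of $\omega_t$. We may therefore differentiate under the integral and integrate by parts. With $\Lambda_\alpha=\mathcal L_{\omega_t}^{-1}(\partial_\alpha\omega_t)$, the heat equation gives
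\begin{align}
\frac d{dt}h(X_t|Q)&=\frac12\sum_\alpha\int\tr(\partial_\alpha\omega_t)(\partial_\alpha\ln\omega_t)\,d\xi\nonumber\\
&=\frac12\int_0^1\sum_\alpha(\Lambda_\alpha,\Lambda_\alpha)\,du ,\label{dB}
\end{align}
where the form now refers to $\omega_t$. The first line is the conditional de Bruijn identity \cite{DPH,DP}. The second follows in an eigenbasis of $\omega_t$ from
\[
\frac{\ln y-\ln y'}{y-y'}=\int_0^1\frac{du}{uy+(1-u)y'} .
\]

At time $t$, the Gram matrix of the $\xi_\alpha-T_\alpha$ is $M_u+t$. Integration by parts gives $(\xi_\alpha-T_\alpha,\Lambda_\beta)=-\delta_{\alpha\beta}$. Since the joint Gram matrix of the two families is positive, the Gram matrix of the $\Lambda_\alpha$ is at least $(M_u+t)^{-1}$. Integrating Eq.~(\ref{dB}) from $t_0>0$ to $t_1$ then yields
\[
h(X_{t_0}|Q)\le h(X_{t_1}|Q)-\frac12\int_0^1\ln\frac{\det(M_u+t_1)}{\det(M_u+t_0)}\,du .
\]
Now $h(X|Q)\le h(X_{t_0}|Q)$, because adding independent noise cannot lower the conditional entropy. Also $\det(M_u+t_1)\ge t_1^s$, and
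\[
h(X_{t_1}|Q)\le h(X_{t_1})\le\frac s2\ln(2\pi et_1)+O(1/t_1)
\]
by the Gaussian maximum-entropy bound. Letting $t_1\to\infty$ and $t_0\to0$ proves Eq.~(\ref{maxent}).

\emph{A second form of $\Theta_u$.} Let $\tau$ be the reduced state of $|\psi\rangle$ on the complement $\bar q$ of $q$, which contains $a$. Put $\hat w=\sum_xw_xP_x$ and $\tau_\theta=e^{-i\theta\cdot\hat w}\tau e^{i\theta\cdot\hat w}$. For $\theta-\theta'=\delta\in[-\pi,\pi]^s$,
\begin{align}
\|\tau_\theta-\tau_{\theta'}\|_2^2&=\sum_{x,y}p_xp_y\,\tr(\rho_x^q\rho_y^q)\,|e^{i\delta\cdot(w_x-w_y)}-1|^2\nonumber\\
&\ge c_0|\delta|^2\label{embed}
\end{align}
with some $c_0>0$. Indeed, the differences $w_x-w_y$ of linked pairs generate $\mathbb Z^s$. So the sum vanishes only at $\delta=0$, and its Hessian there is positive definite.

The operator $\partial_\alpha\tau=-i[\hat w_\alpha,\tau]$ has zero compression to the kernel of $\tau$. We may thus define $\Lambda^0_\alpha=\mathcal L_\tau^{-1}(\partial_\alpha\tau)$, also with zero compression to the kernel, and
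\[
(J_u)_{\alpha\beta}=\tr\Lambda_\alpha^{0\dag}\,\partial_\beta\tau .
\]
Complete the Schmidt vectors of $|\psi\rangle$ on $\bar q$ to a basis, setting $\mu_j=0$ on the kernel. In this basis
\[
(J_u)_{\alpha\beta}=\sum_{j,l}\frac{(\mu_j-\mu_l)^2(\hat w_\alpha)_{jl}(\hat w_\beta)_{lj}}{u\mu_l+(1-u)\mu_j},
\]
where terms with $\mu_j=\mu_l=0$ are omitted. The denominators are at most one, so Eq.~(\ref{embed}) gives $J_u\ge c_0$. Also $\|J_u\|$ and $\|\Lambda^0_\alpha\|$ are $O(1/\bar u)$.

The Schmidt decomposition gives $(A_\alpha)_{jl}=\sqrt{\mu_j\mu_l}\,(\hat w_\alpha)_{lj}$. Since the $\hat w_\alpha$ commute, the first term of Eq.~(\ref{Theta}) equals
\[
\sum_{j,l}[(1-u)\mu_j+u\mu_l](\hat w_\alpha)_{jl}(\hat w_\beta)_{lj}.
\]
Combining this with the identity
\[
(1-u)\mu_j+u\mu_l-\frac{\mu_j\mu_l}{u\mu_j+(1-u)\mu_l}=\frac{\bar u(\mu_j-\mu_l)^2}{u\mu_j+(1-u)\mu_l}
\]
gives $\Theta_u=\bar uJ_{1-u}$. As $\int_0^1\ln\bar u\,du=-2$, we find
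\begin{equation}
\int_0^1\ln\det\Theta_u\,du=\int_0^1\ln\det J_u\,du-2s,\label{dual}
\end{equation}
and both integrals are finite.

\emph{Upper bound in Eq.~(\ref{HW}).} Let $X$ be $W$ plus an independent vector uniform on $[-\frac12,\frac12)^s$. Then $h(X|q^n)=H(W|q^n)$. Take $T_\alpha$ to be the sum over the $n$ copies of $K_\alpha=\mathcal L_{\rho^q}^{-1}(A_\alpha)$.

We have $\tr\rho^qK_\alpha=\tr A_\alpha=\sum_xp_xw_{x\alpha}$. The single-copy errors $w_{x\alpha}-K_\alpha$ therefore have zero mean, and cross terms between copies vanish. Their Gram matrix is $\Theta_u$, by Eq.~(\ref{Theta}). Hence $M_u=n\Theta_u+1/12$. Equation (\ref{maxent}) and monotone convergence give the upper bound.

\emph{Lower bound in Eq.~(\ref{HW}).} Given $W$, the state of $q^n\bar q^n$ is pure, so its two marginals have equal entropy. Thus $H(W|q^n)$ is the entropy increase of $\tau^{\otimes n}$ under dephasing in $W$. This dephasing is the average over a uniform phase $\theta\in[-\pi,\pi)^s$. Consequently
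\begin{equation}
H(W|q^n)=s\ln(2\pi)-h(\theta|\bar q^n),\label{phase}
\end{equation}
where $\bar q^n$ is in the state $\tau_\theta^{\otimes n}$ given $\theta$.

We estimate $\theta$ in two stages, as is customary in quantum statistics \cite{GM}. Measure $n_0=\lceil n^{2/3}\rceil$ copies with a finite informationally complete measurement. Linear inversion gives an unbiased estimate $\hat\tau$ of $\tau_\theta$, which is a mean of independent bounded matrices. Hence $\Ex\|\hat\tau-\tau_\theta\|_2^4=O(n_0^{-2})$ uniformly in $\theta$. Let $\hat\theta$ minimize $\|\hat\tau-\tau_{\hat\theta}\|_2$, and let $\delta=\theta-\hat\theta$, reduced to $[-\pi,\pi)^s$. By Eq.~(\ref{embed}),
\[
\Ex|\delta|^4=O(n^{-4/3}),\qquad\Ex|\delta|=O(n^{-1/3}).
\]
Rotate the remaining $n_1=n-n_0$ copies by $-\hat\theta$ and call them $Q$. Given $\delta$, their state is $\tau_\delta^{\otimes n_1}$. Data processing, followed by discarding $\hat\theta$, gives $h(\theta|\bar q^n)\le h(\delta|Q)$.

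Now put $K'_\alpha=\sum_\beta\Lambda^0_\beta(J_u^{-1})_{\beta\alpha}$. These operators have norm $O(1/\bar u)$ and satisfy
\begin{gather*}
\tr\tau K'_\alpha=0,\qquad\tr K'_\alpha\partial_\beta\tau=\delta_{\alpha\beta},\\
\tr K_\alpha'^\dag\mathcal L_\tau(K'_\beta)=(J_u^{-1})_{\alpha\beta}.
\end{gather*}
By Taylor's theorem, the mean of $K'_\alpha$ in $\tau_\delta$ is $\delta_\alpha+O(|\delta|^2/\bar u)$. The centered Gram matrix in $\tau_\delta$ is $J_u^{-1}+O(|\delta|/\bar u^2)$. Take $T_\alpha$ to be the average of $K'_\alpha$ over the $n_1$ copies. Adding the covariance and the squared bias, we get
\begin{align*}
nM_u&=\frac n{n_1}J_u^{-1}+O\big(\bar u^{-2}[\Ex|\delta|+n\Ex|\delta|^4]\big)\\
&=J_u^{-1}+O(\bar u^{-2}n^{-1/3}),
\end{align*}
with constants independent of $u$. Equation (\ref{maxent}) and monotone convergence yield
\[
h(\delta|Q)\le\frac s2\ln\frac{2\pi e}n-\frac12\int_0^1\ln\det J_u\,du+o(1).
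\]
With Eqs.~(\ref{phase}) and (\ref{dual}), this is the required lower bound. Equation (\ref{chi}) follows, and with it Eqs.~(\ref{R2}) and (\ref{R3}).

\sub{E. Vanishing conditional entropy}

We need a version of Eq.~(\ref{low1}) with other reference states. Let the supports of $\sigma^b$ and $\sigma^c$ contain those of $\rho_x^b$ and $\rho_x^c$. For $B\ge B'>0$ and a number $y\ge0$,
\[
\ln(B+y)-\ln(B'+y)=\int_y^\infty\Big(\frac1{B'+t}-\frac1{B+t}\Big)dt .
\]
The integrand is positive, so this is at most $\ln B-\ln B'$. Apply it in each eigenspace of $\sigma^c$, with $B=\rho_x^b+\sigma^b$ and $B'=\sigma^b$. Together with monotonicity it gives
\begin{align*}
F_x(\sigma^b,\sigma^c)-F_x(\rho_x^b,\sigma^c)&\le\tr\rho_x^b[\ln(\rho_x^b+\sigma^b)-\ln\sigma^b]\\
&\le D(\rho_x^b\|\sigma^b)+\ln2 .
\end{align*}
The last step is positivity of $D(\rho_x^b\|(\rho_x^b+\sigma^b)/2)$. Repeating the argument for $c$ and using Eqs.~(\ref{EF}) and (\ref{low1}), we obtain
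\begin{equation}
|E_x-F_x(\sigma^b,\sigma^c)|\le D(\rho_x^b\|\sigma^b)+D(\rho_x^c\|\sigma^c)+3.\label{repl}
\end{equation}

For $n$ copies, let $Y_q=Z\bmod\Gamma_q$. This depends only on the classes of the $x_i$. It is therefore the outcome of a projective measurement on $q^n$ that commutes with $(\rho^q)^{\otimes n}$. Let $\ell_q=-\ln\Pr(Y_q)$ be its surprisal.

The free part of $Y_q$ is a sum of $n$ independent steps in $\mathbb Z^{\kappa_q}$, whose possible values include zero and generate that lattice. The characteristic function of one step is thus bounded in modulus by $e^{-c_1|\theta|^2}$ on $[-\pi,\pi]^{\kappa_q}$, with $c_1>0$. Fourier inversion gives $\ell_q\ge\frac{\kappa_q}2\ln n-O(1)$ for every outcome. On the other hand, Eq.~(\ref{chi}) gives
\[
\Ex\ell_q=H(Y_q)\le I(Z:q^n)=\frac{\kappa_q}2\ln n+O(1).
\]
Hence
\begin{equation}
\Ex\Big|\ell_q-\frac{\kappa_q}2\ln n\Big|=O(1),\quad I(Z:q^n)-H(Y_q)=O(1).\label{ell}
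\end{equation}

Apply Eq.~(\ref{repl}) to each eigenspace $Z$, taking $\sigma^q$ to be the state of $q^n$ conditioned on $Y_q$. The mean of the relative entropy for $q$ is $I(Z:q^n)-H(Y_q)$, which is bounded. Let $L_q$ be the outcome of the observable $-\ln(\rho^q)^{\otimes n}$. The variables $Z$, $L_b$ and $L_c$ belong to different parties, so they have a joint distribution in $|\psi\rangle^{\otimes n}$. The mean of $F_Z(\sigma^b,\sigma^c)$ is $-\Ex\ln(e^{\ell_b-L_b}+e^{\ell_c-L_c})$. By Eq.~(\ref{ell}), it equals
\[
\Ex\min\Big\{L_b-\frac{\kappa_b}2\ln n,\ L_c-\frac{\kappa_c}2\ln n\Big\}+O(1).
\]
If $S(a|b)=0$, both $L_b$ and $L_c$ have mean $nS(\rho)$. Equation (\ref{block}) then becomes
\begin{align}
N^v(\rho^{\otimes n})={}&nS(\rho^a)-\frac{\kappa_b+\kappa_c}4\ln n\nonumber\\
&-\frac12\Ex\Big|L_b-L_c-\frac{\kappa_b-\kappa_c}2\ln n\Big|+O(1).\label{crit}
\end{align}

The difference $L_b-L_c$ is a sum of $n$ independent, identically distributed, bounded and centered variables. Each has variance $\nu$, because $(\ln\rho^c)|\psi\rangle=(\ln\rho)|\psi\rangle$. For $\nu=0$ the difference vanishes, and Eq.~(\ref{R4}) follows.

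For $\nu>0$ we use the mean central limit theorem \cite{Goldstein}. It states that replacing such a sum by a Gaussian of the same variance changes the expectation of a 1-Lipschitz function by at most $\mu_{(3)}/\nu$, where $\mu_{(3)}$ is the third absolute moment of one term. A shift of order $\ln n$ changes the mean modulus of that Gaussian by $O(n^{-1/2}\ln^2n)$. The expectation in Eq.~(\ref{crit}) is therefore $\sqrt{2n\nu/\pi}+O(1)$, which proves Eq.~(\ref{R4}).

\section{Many-copy MIN in structured reservoirs}

\sub{A. The model}

We use the model of \cite{HuFan}. Two identical atoms couple to zero-temperature Lorentzian reservoirs of width $\lambda$, coupling rate $\gamma_0$ and detuning $\Delta$. An excited atom in its own reservoir survives with amplitude
\[
\mathcal A(t)=e^{-(\lambda-i\Delta)t/2}\Big[\cosh\frac{\Omega t}2+\frac{\lambda-i\Delta}\Omega\sinh\frac{\Omega t}2\Big],
\]
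where $\Omega^2=(\lambda-i\Delta)^2-2\gamma_0\lambda$. The initial state is
\[
|\Phi\rangle=\alpha|10\rangle+e^{i\varphi}\sqrt{1-\alpha^2}\,|01\rangle,\qquad0<\alpha<1 .
\]
The single excitation is conserved. Up to local phases, the atoms and the field $c$ are therefore in the state
\begin{equation}
\sqrt{\eta_a}\,|100\rangle+\sqrt{\eta_b}\,|010\rangle+\sqrt{\eta_c}\,|001\rangle .\label{Wstate}
\end{equation}

For independent reservoirs, put $\eta=|\mathcal A(t)|^2$. Then $\eta_a=\alpha^2\eta$, $\eta_b=(1-\alpha^2)\eta$ and $\eta_c=1-\eta$. In a common reservoir the singlet component is stationary and the symmetric component decays. At long times $\eta_a=\eta_b=\mathcal F/2$, where $\mathcal F=\frac12-\alpha\sqrt{1-\alpha^2}\cos\varphi$ is the initial singlet weight. By $n$ copies we mean $n$ independent replicas of the whole setup.

\sub{B. MIN dynamics}

Let $h_2$ be the binary entropy, and suppose that the three weights in Eq.~(\ref{Wstate}) are positive. Then $S(\rho^a)=h_2(\eta_a)$, and $S(a|b)=h_2(\eta_c)-h_2(\eta_b)$ has the sign of $\eta_c-\eta_b$.

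For $\eta_a\ne1/2$ we have $r=1$ and $\kappa_b=\kappa_c=0$. Labeling the ground and excited levels by $v=0,1$ gives $V=\eta_a(1-\eta_a)$ and, for $q=b$, $\Theta_u=\eta_a\eta_c/(1-\eta_b)$. Thus for $\eta_b<\eta_c$,
\begin{align}
N^v(\rho^{\otimes n})={}&n[h_2(\eta_a)+h_2(\eta_b)-h_2(\eta_c)]\nonumber\\
&-\frac12\ln\Big(1+\frac{\eta_a\eta_b}{\eta_c}\Big)+o(1),
\end{align}
while for $\eta_b>\eta_c$,
\begin{equation}
N^v(\rho^{\otimes n})=nh_2(\eta_a)-\frac12\ln\Big(1+\frac{\eta_a\eta_c}{\eta_b}\Big)+o(1).
\end{equation}
At $\eta_a=1/2$ the constants are absent, since $r=0$. At the crossing $\eta_b=\eta_c$, Eq.~(\ref{R4}) applies with $\kappa=0$ and $\nu=2\eta_b\ln^2(1/\eta_b-1)$.

For independent reservoirs, the single-copy MIN is $\eta\,h_2(\alpha^2)$ whenever $\eta_a\ne1/2$, so it decays in proportion to $\eta$. The many-copy MIN is instead
\begin{equation}
N^v_\infty=h_2(\alpha^2\eta)\qquad\text{for }\eta\ge1/(2-\alpha^2).
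\end{equation}
For a Bell state, its initial loss is only quadratic in $1-\eta$. For $\alpha^2>1/2$ it initially grows. If $1/2<\alpha^2\le2/3$, it reaches the largest two-qubit value $\ln2$ at $\eta=1/(2\alpha^2)$. This holds also in the Markovian regime, where $\eta$ decreases monotonically. The enhancement reported in \cite{HuFan} used a common reservoir, whereas for many copies local dissipation is enough.

In a common reservoir, the stationary single-copy MIN is $\mathcal F\ln2$. The stationary many-copy value is $h_2(\mathcal F/2)$ for $\mathcal F\ge2/3$, and $2h_2(\mathcal F/2)-h_2(\mathcal F)$ for $\mathcal F\le2/3$.

\section{Summary}

We have shown that the entropic MIN of any finite-dimensional state exceeds $D(\rho\|\bar\rho)$ by less than one bit, where $\bar\rho$ is the explicit state in Eq.~(\ref{bar}). Both sides of this estimate are attained. For many copies the MIN per copy tends to $\min\{I(\rho),S(\rho^a)\}$. When $S(a|b)\ne0$, the total deficit equals, up to an exponentially small error, the information carried by the eigenvalue label of the measured party, and we have computed it through the constant term. When $S(a|b)=0$, we have found the square-root and logarithmic terms. The bounded remainder in that case is not determined here.

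For two atoms sharing one excitation, these formulas give the many-copy dynamics in closed form. They show a change of regime at zero conditional entropy, and an enhancement of the MIN by independent Markovian reservoirs.

\end{document}
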